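\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
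\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Cuspidal representations relative to a reductive subalgebra]{Cuspidal representations of $\mathfrak{sl}(n)$ relative to a reductive subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Harish-Chandra $(\g,\kk)$-module is called cuspidal if its homology with respect to the nilradical of every proper $\kk$-compatible parabolic subalgebra vanishes. For $\g=\mathfrak{sl}(n)$ and an arbitrary algebraic reductive subalgebra $\kk$ we classify the simple cuspidal modules and determine their blocks. The simple modules correspond to clean local systems on orbits in partial flag varieties of dimension $\dim\kk$. Every block is equivalent to a block of finite-dimensional modules over a finite $W$-algebra.

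\smallskip
\noindent 2020 MSC: 17B10, 17B35, 14F10

\smallskip
\noindent Keywords and phrases: generalized Harish-Chandra module, cuspidal module, block, finite $W$-algebra
\end{abstract}

\maketitle

\section{Introduction}

The theory of weight modules with finite-dimensional weight spaces is built on cuspidal modules. A theorem of Fernando \cite{Fe} and Futorny reduces the classification of simple weight modules to the cuspidal case, which was settled by Mathieu \cite{M}. The category of cuspidal modules is also understood. It is semisimple for $\mathfrak{sp}(2n)$, $n\ge2$, by \cite{BKLM}. For $\mathfrak{sl}(n)$, Grantcharov and Serganova \cite{GS} showed that each block is governed either by a power series ring or by an explicit tame quiver; see also \cite{MS}.

Weight modules and Harish-Chandra modules are two instances of one notion. Let $\kk$ be an algebraic reductive subalgebra of a semisimple Lie algebra $\g$. A generalized Harish-Chandra module is a $\g$-module that is a direct sum of simple finite-dimensional $\kk$-modules with finite multiplicities. Penkov and Zuckerman \cite{PZ1} classified the simple ones with generic minimal $\kk$-type, and in \cite{PZ3} they name the remaining case as the main open problem of the subject. Their method recovers a module from its cohomology with respect to the nilradical of a parabolic subalgebra compatible with $\kk$. We call a module \emph{cuspidal} if all such cohomology vanishes. Thus the cuspidal modules are those to which that method gives no access (compare \cite{PZ2}). If $\kk$ is a Cartan subalgebra, this is the usual notion.

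In this paper we extend both Mathieu's classification and the description of blocks in \cite{GS} to every algebraic reductive subalgebra of $\mathfrak{sl}(n)$. Two features of the Cartan case are lost. There are no root vectors to invert, so twisted localization is not available. The multiplicities are in general unbounded, so it is not clear in advance which primitive ideals can occur.

Let $K$ be a connected group with Lie algebra $\kk$. To a primitive ideal $I$ of $U=U(\mathfrak{sl}(n))$ we attach, in Lemma \ref{link}, a partial flag variety $Y$ whose cotangent bundle resolves the associated variety $\overline\OO$ of $I$, a twist $\lambda$ on $Y$, and a simple Harish-Chandra bimodule $X_I$. The ideal $I$ also determines a simple finite-dimensional module $E_I$ over the finite $W$-algebra $\W$ of the nilpotent orbit $\OO$. None of these data involves $\kk$. A local system $\cL$ on an orbit $j:O\hookrightarrow Y$ is \emph{clean} if $j_!\cL\to j_*\cL$ is an isomorphism. Here is our main result.

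\begin{theorem}\label{main}
Let $\kk$ be an algebraic reductive subalgebra of $\g=\mathfrak{sl}(n)$, and let $I$ be a primitive ideal.

\textup{(a)} There are no cuspidal modules with annihilator $I$ unless $\dim Y=\dim\kk$. In that case the simple cuspidal modules with annihilator $I$ are exactly the modules
\[
X_I\otimes_U\Gamma(Y,j_*\cL),
\]
where $O\subset Y$ is a $K$-orbit whose stabilizer has unipotent identity component, and $\cL$ is a clean irreducible twisted equivariant local system on $O$. Different pairs $(O,\cL)$ give non-isomorphic modules, and only finitely many orbits occur.

\textup{(b)} The block of such a module in the category of generalized Harish-Chandra modules of finite length is equivalent to the block of $E_I$ in the category of finite-dimensional $\W$-modules. In particular it depends only on $I$, and not on $\kk$.
\end{theorem}

For a Cartan subalgebra, $Y$ is the projective space, $O$ is the open torus orbit, and (a) is Mathieu's theorem for $\mathfrak{sl}(n)$. In general $O$ need not be open. For instance, every cuspidal local system of Lusztig, for a semisimple group of any type, occurs in (a) for a suitable pair (Example \ref{lusztig}).

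The proof starts from a duality theorem that holds in all types.

\begin{theorem}\label{duality}
Let $\g$ be semisimple and let $\kk$ be an algebraic reductive subalgebra.

\textup{(a)} For a cuspidal module $M\neq0$, the space $\Ext^j_U(M,U)$ is the $\kk$-finite dual of $M$ if $j=\dim\g-\dim\kk$, and is zero otherwise. In particular, $M$ has Gelfand--Kirillov dimension $\dim\kk$.

\textup{(b)} The cuspidal modules form a sum of blocks of the category of generalized Harish-Chandra modules of finite length.
\end{theorem}

Outside type $A$ we classify only the cuspidal modules that live on a partial flag variety of dimension $\dim\kk$ (Theorem \ref{clean}). We do not treat the non-cuspidal blocks.

Several ideas below come from earlier work. The comparison of two dualities by means of a compactification of the group follows \cite{BBK} for $p$-adic groups; for Harish-Chandra modules the two dualities are compared in \cite{GY}. The link between cuspidality and cleanness is modelled on Lusztig's theory \cite{Lu1,Lu2}. Reaching all blocks by translation from a block with one simple object is the strategy of \cite{GS}, and our use of bimodules follows \cite{BG,MiS}. For a Cartan subalgebra, a relation with the minimal $W$-algebra is known from work of Petukhov \cite{Pe2} and of G.~Liu and collaborators.

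The paper is arranged as follows. Section 2 contains the definitions, and Theorem \ref{duality} is proved in Section 3. In Section 4 we study cuspidal modules on partial flag varieties. Section 5 treats special central characters of $\mathfrak{sl}(n)$, for which the blocks are given by power series rings. Theorem \ref{main} is proved in Section 6, and the last section contains examples.

\section{Cuspidal modules}

The ground field is $\C$. Let $\g$ be a semisimple Lie algebra, $G$ the simply connected group, $U=U(\g)$, and $Z$ the center of $U$. We identify right and left $U$-modules through the antipode. We write $\Dim M$ for the Gelfand--Kirillov dimension and $V(M)\subset\g^*\cong\g$ for the associated variety. For an ideal $I$ we write $V(I)$ in place of $V(U/I)$. The letter $F$ always denotes a finite-dimensional $\g$-module.

Let $\kk\neq0$ be the Lie algebra of a connected reductive subgroup of $G$. Fix a finite cover $K$ of this subgroup that is the product of a torus and a simply connected semisimple group, and a maximal torus $T\subset K$. Put
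\[
r=\dim\g,\qquad d=\dim\kk.
\]

A \emph{$(\g,\kk)$-module} is a $\g$-module that is a direct sum of simple finite-dimensional $\kk$-modules. It is \emph{admissible} if all multiplicities are finite. The $\kk$-finite dual $M\mapsto M^\vee$ is an exact duality on admissible modules. For a character $\mu$ of $\kk$, we say that $M$ has \emph{type $\mu$} if $M\otimes\C_{-\mu}$ integrates to $K$. Then $K$ acts on $M$, compatibly with its adjoint action on $U$. Every $(\g,\kk)$-module is canonically a direct sum of modules of type $\mu$, where $\mu$ runs over a fixed set of representatives modulo characters of $K$. We work with one type at a time.

For a cocharacter $\gamma$ of $T$, let $\n_\gamma$ be the sum of the positive weight spaces of $\gamma$ in $\g$, and let $N_\gamma=\exp\n_\gamma$.

\begin{definition}
A $(\g,\kk)$-module $M$ is \emph{acyclic} if $H_*(\n_\gamma,M)=0$ for all $\gamma\ne0$. It is \emph{cuspidal} if it is acyclic, admissible and of finite length. We denote the category of cuspidal modules by $\cC$.
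\end{definition}

By Poincar\'e duality, homology may be replaced by cohomology here.

We need the following observation of Petukhov \cite{Pe1}. Let $\Lambda$ be the set of $x\in\kk^\perp$ with $0\in\overline{Kx}$. If $M$ is finitely generated and admissible, then $V(M)\subset\Lambda$. Indeed, for a $K$-stable good filtration, $\kk$ acts by zero on $\operatorname{gr}M$, and homogeneous $K$-invariants of positive degree act nilpotently. By the Hilbert--Mumford criterion, $\Lambda$ is the union of the finitely many sets $K(\kk^\perp\cap\n_\gamma)$. For a nilpotent orbit $\OO$, the variety $\OO\cap\n_\gamma$ is isotropic \cite[Theorem 3.3.7]{CG}, and vectors tangent to $K$-orbits are orthogonal to $\OO\cap\kk^\perp$. Therefore
\begin{equation}\label{isotropic}
\dim(\Lambda\cap\OO)\le\tfrac12\dim\OO.
\end{equation}
Together with Gabber's inequality $\dim V(\Ann M)\le2\Dim M$ \cite[Chapter 9]{KL}, this gives, for admissible $M\ne0$ of finite length,
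\begin{equation}\label{half}
\dim V(\Ann M)=2\Dim M=2\Dim M^\vee.
\end{equation}

We also use the standard homological properties of $U$ \cite[Chapter 2]{Bj}. For a finitely generated module $M\neq0$, we have $\Dim\Ext^j_U(M,U)\le r-j$. The first nonzero module $\Ext^j_U(M,U)$ occurs for $j=r-\Dim M$, and it is \emph{pure}: all its nonzero submodules have dimension $\Dim M$. The functor $\Ext_U^{r-d}(-,U)$ is a duality of the category of modules of dimension $\le d$ modulo those of dimension $<d$.

\begin{lemma}\label{dual}
If $M$ is cuspidal, then so are $M^\vee$ and $F\otimes M$.
\end{lemma}

\begin{proof}
Put $\n=\n_\gamma$ and $\mathfrak u=\n\cap\kk$, and let $V$ be a simple module over the centralizer $K^\gamma$. Consider the inclusion of complexes
\[
\Hom_{K^\gamma}(V,C^\bullet(\n,M^\vee))\subset\Hom_{K^\gamma}(V,C^\bullet(\n,M^*)).
\]
The second complex is dual to a direct summand of $V\otimes C_\bullet(\n,M)$, so it is exact. Give both the Hochschild--Serre filtration with respect to $\mathfrak u$. The first pages are the direct sum and the product, over the isotypic components $M_\delta$ of $M$, of the spaces
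\[
\Hom_{K^\gamma}\bigl(V,H^*(\mathfrak u,\Lambda^\bullet(\n/\mathfrak u)^*\otimes M_\delta^*)\bigr).
\]
By Kostant's theorem only finitely many of these are nonzero. So the first complex is exact too, and $M^\vee$ is cuspidal.

The module $F\otimes M$ is admissible. It is acyclic because $F$ has an $\n$-stable filtration with trivial quotients. Both $F\otimes M$ and its dual $F^*\otimes M^\vee$ are noetherian, so they have finite length.
\end{proof}

\section{Duality for cuspidal modules}

In this section we prove Theorem \ref{duality}. For $k\in K$ put
\[
\s_k=\{(\Ad_kx,x)\mid x\in\g\}\subset\g\oplus\g.
\]
This defines a finite morphism from $K$ to the affine chart $\End\g$ of the Grassmannian of $r$-planes in $\g\oplus\g$. Let $\overline K$ be the normalization in $\C(K)$ of the closure of its image. It is a normal projective $K\times K$-equivariant embedding of $K$, hence it is Cohen--Macaulay \cite[\S6.2]{BK}. The complement of the chart pulls back to an ample invariant Cartier divisor $D$ with $\overline K\setminus D=K$. The tautological bundle pulls back to a bundle $\s$ of Lie subalgebras of $\g\oplus\g$.

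By the Cartan decomposition of $K(\C((t)))$, every fiber of $\s$ over $D$ is $K\times K$-conjugate to one of the finitely many subalgebras
\begin{equation}\label{limit}
\lim_{t\to0}\s_{\gamma(t)}=(\n_{-\gamma}\oplus0)+\{(x,x)\mid x\in\g^\gamma\}+(0\oplus\n_\gamma),\qquad\gamma\ne0.
\end{equation}
Note that $0\oplus\n_\gamma$ is an ideal of this subalgebra.

Fix a $(\g,\kk)$-module $M$. For an arbitrary $\g$-module $N$, let
\[
\mathcal E(N)=\Lambda^\bullet\s\otimes N\otimes M
\]
be the fiberwise Chevalley--Eilenberg chain complex. It is a bounded complex of flat quasi-coherent sheaves on $\overline K$. It is equivariant for the second copy of $K$, which acts trivially on $N$. Evaluation at $1$ identifies $\Gamma(K,\mathcal E(N))^K$ with $C_\bullet(\g,N\otimes M)$.

For $m\gg0$ the bundles $\Lambda^p\s(-mD)$ have cohomology only in degree $d$. Hence the $K$-invariant hypercohomology of $\mathcal E(N)(-mD)$ is the homology of a complex with terms
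\[
Q_m(N)_i=N\otimes\bigl(H^d(\overline K,\Lambda^{i+d}\s(-mD))\otimes M\bigr)^K,\qquad-d\le i\le r-d.
\]
Restriction to $K$ gives maps
\[
\phi_m:H_i(Q_m(N))\to H_i(\g,N\otimes M).
\]

\begin{lemma}\label{pd}
If $M$ is acyclic, then all $\phi_m$ are isomorphisms. If $M$ is also finitely generated, then its projective dimension over $U$ is at most $r-d$.
\end{lemma}

\begin{proof}
Consider a point of $D$ with values in an algebraically closed extension of $\C$. By \eqref{limit}, the fiber of $\s$ at this point has an ideal $0\oplus\Ad_k\n_\gamma$ with $\gamma\neq0$. Since $k$ acts on the scalar extension of $M$, this ideal has zero homology with coefficients in $N\otimes M$. By the Hochschild--Serre spectral sequence, the fiber of $\mathcal E(N)$ is exact.

A bounded complex of flat modules on a noetherian scheme is exact if its fibers at all scheme points are exact. So $\mathcal E(N)|_D$ is exact, and all inclusions $\mathcal E(N)(aD)\subset\mathcal E(N)((a+1)D)$ are quasi-isomorphisms. Passing to the union over $a$ proves the first claim. It follows that $\Tor^U_i(M,N)=H_i(\g,N\otimes M)$ vanishes for $i>r-d$ and all $N$, which gives the second claim.
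\end{proof}

\begin{lemma}\label{phi}
For admissible $M$ there are maps
\[
\phi:\Ext_U^{r-d-i}(M^\vee,N)\to H_i(\g,N\otimes M),\qquad i\in\mathbb Z,
\]
which are natural in $M$ and form a morphism of $\delta$-functors in $N$, with the following properties.

\textup{(a)} If $M$ is acyclic, they are isomorphisms.

\textup{(b)} If $N=U/U\n_\gamma$ with $\gamma\ne0$, they are zero.
\end{lemma}

\begin{proof}
Let $\omega$ be the dualizing sheaf of $\overline K$. By Serre duality, the finite-dimensional space $(H^d(\Lambda^p\s(-mD))\otimes M)^K$ is dual to $(H^0(\Lambda^p\s^*\otimes\omega(mD))\otimes M^\vee)^K$. The latter spaces increase with $m$. Trivializing $\omega|_K$ by an invariant volume form and evaluating at $1$, we identify their union with $\Lambda^p\g^*\otimes M^\vee$. So the maps $Q_{m+1}(N)\to Q_m(N)$ are surjective, and
\[
\varprojlim Q_m(N)_i=\Lambda^{i+d}\g\otimes\Hom_\C(M^\vee,N).
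\]
The differential of $\mathcal E(N)$ is a finite sum of tensor products of an operator on $N$ with a $K$-equivariant $\mathcal O$-linear operator on $\Lambda^\bullet\s\otimes M$. The transposes of the latter operators act on invariant sections through their fibers at $1$. Hence the differential of the limit is the Chevalley--Eilenberg differential, and the $i$-th homology of the limit is
\[
H_{i+d}(\g,\Hom_\C(M^\vee,N))=\Ext_U^{r-d-i}(M^\vee,N).
\]
Define $\phi$ by projecting to $Q_m(N)$ and applying $\phi_m$. If $M$ is acyclic, the transition maps are surjective quasi-isomorphisms by Lemma \ref{pd}. This proves (a).

For (b), grade $\Lambda^\bullet\g$, $N$ and $M$ by $\gamma$, using the adjoint action on $N$. The total degree grades the complex $C_\bullet(\g,N\otimes M)$, and $N$ lives in degrees $\le0$. Extend $\gamma$ to a map $\mathbb A^1\to\overline K$, which sends $0$ into $D$. Then $\phi_m$ factors through the homology of the complex of $\mathbb G_m$-invariant sections of the pull-back of $\mathcal E(N)(-mD)$ to $\mathbb A^1$.

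Let $v\in M$ have degree $a$. The invariant section over $\mathbb G_m$ with value $\xi\otimes u\otimes v$ at $1$ is $t^{-a}\tilde\xi(t)\otimes u\otimes v$, where $\tilde\xi$ is the invariant section of $\Lambda^\bullet\s$ with value $\xi$. For $\xi\neq0$ the order of $\tilde\xi$ at $0$ is bounded independently of $\xi$. So a section that vanishes at $0$ to order at least $m$ involves only total degrees $\le b-m$, where $b$ is a constant. Thus the image of $\phi$ lies in degrees $\le b-m$ for all large $m$, and it is zero.
\end{proof}

For admissible $M$ of finite length put $S(M)=\Ext_U^{r-d}(M^\vee,U)$. Taking $N=U$ and $i=0$, and using right multiplication on $U$, we get a natural homomorphism of $\g$-modules
\[
\phi_M:S(M)\to M.
\]

\begin{lemma}\label{criterion}
A simple admissible module $M$ with $\phi_M\ne0$ is cuspidal.
\end{lemma}

\begin{proof}
We have $\Dim M\le\Dim S(M)\le d$. Since $S(M)\neq0$, \eqref{half} gives $\Dim M=\Dim M^\vee=d$. So $S(M)$ is pure of dimension $d$, and it is simple modulo modules of smaller dimension. Hence $\phi_M$ is an isomorphism.

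The complex $\operatorname{RHom}_U(M^\vee,U)[r-d]$ has no cohomology in negative degrees, so its zeroth cohomology $S(M)$ maps to it. Tensoring with $N$, we obtain morphisms of $\delta$-functors
\[
\Tor_i^U(S(M),N)\to\Ext_U^{r-d-i}(M^\vee,N)\xrightarrow{\ \phi\ }\Tor_i^U(M,N).
\]
By the universality of $\Tor$, the composite is induced by $\phi_M$. Therefore $\phi$ is surjective for every $N$. For $N=U/U\n_\gamma$ its target is $H_i(\n_\gamma,M)$, and this vanishes by Lemma \ref{phi}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Part (a) is Lemma \ref{phi}(a), applied to the cuspidal module $M^\vee$ and to $N=U$.

Let $M'$ be a simple submodule of a cuspidal module $M$. Since $M\cong S(M)$ is pure of dimension $d$, we have $\Dim M'=d$, and so $S(M')\ne0$. The map $S(M')\to S(M)$ is injective because $\Ext_U^{r-d-1}((M/M')^\vee,U)=0$. Hence $\phi_{M'}\ne0$, and $M'$ is cuspidal by Lemma \ref{criterion}. Then $M/M'$ is cuspidal by the long exact sequence. By induction, an admissible module of finite length is cuspidal if and only if all its composition factors are.

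Now let $0\to M'\to N\to M\to0$ be an extension of simple admissible modules, with $M$ cuspidal and $M'$ not. We have an exact sequence
\[
S(M')\to S(N)\to S(M)\to\Ext_U^{r-d+1}(M'^\vee,U).
\]
The last map is zero, because $S(M)\cong M$ is simple of dimension $d$ and the target has smaller dimension. Also $\phi_{M'}=0$ by Lemma \ref{criterion}. So $\phi_N$ factors through $S(M)\cong M$, and this splits the extension. Applying ${}^\vee$, we see that extensions in the opposite order split as well. This proves (b).
\end{proof}

\begin{remark}
Let $\kk$ be a Cartan subalgebra. If all root vectors act bijectively on $M$, then $M$ is acyclic, since a root vector in the center of $\n_\gamma$ acts on $H_*(\n_\gamma,M)$ both bijectively and by zero. Conversely, a simple admissible weight module on which some root vector is not bijective has nonzero $\n_\gamma$-invariants for some $\gamma\ne0$, by \cite{Fe}. In view of Theorem \ref{duality}(b), $\cC$ is the category studied in \cite{GS}.
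\end{remark}

\section{Cuspidal modules on partial flag varieties}

Here $\g$ is still arbitrary. Let $P\subset G$ be a parabolic subgroup containing the negative Borel subgroup, $L$ its standard Levi subgroup, and $Y=G/P$. For a character $\lambda$ of $\operatorname{Lie}P$, let $\cD_\lambda$ be the corresponding sheaf of twisted differential operators on $Y$, and put $A_\lambda=\Gamma(Y,\cD_\lambda)$. We normalize $\cD_\lambda$ so that for integral $\lambda$ it acts on the line bundle $\mathcal O(\lambda)$. Then $A_\lambda$ has the central character $\chi_\lambda$ of the simple module $L(\lambda)$ of highest weight $\lambda$, and $\operatorname{gr}A_\lambda=\C[T^*Y]$.

Call $\lambda$ \emph{good} if $U\to A_\lambda$ is surjective and $\Gamma$ is an equivalence from $\cD_\lambda$-modules to $A_\lambda$-modules, with no higher cohomology. For every $\lambda$, the weight $\lambda+\nu$ is good when $\mathcal O(\nu)$ is sufficiently ample \cite{BB,BoB,HP}. For good $\lambda$, the $(\g,\kk)$-modules of type $\mu$ over $A_\lambda$ correspond to the $\mu$-twisted $K$-equivariant $\cD_\lambda$-modules. We call the latter simply \emph{equivariant}.

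Let $j:O=Ky\hookrightarrow Y$ be an orbit with $K_y^\circ$ unipotent. An equivariant twisted local system on $O$ is determined by its fiber at $y$. This fiber is a representation of $K_y$ whose differential is prescribed by $\lambda$ and $\mu$, and both characters vanish on $\operatorname{Lie}K_y$. So, for all $\lambda$ and $\mu$, the irreducible such local systems $\cL$ correspond to the irreducible representations of the finite group $K_y/K_y^\circ$. They have regular singularities. We call $(O,\cL)$ a \emph{clean pair} if $j_!\cL\to j_*\cL$ is an isomorphism in the derived category. Then $j_*\cL$ is a simple $\cD_\lambda$-module. Tensoring with $\mathcal O(\nu)$ preserves cleanness.

The purpose of this section is to prove the following.

\begin{theorem}\label{clean}
Let $\lambda$ be good and $\dim Y=d$. Every cuspidal $A_\lambda$-module is semisimple. The simple ones are exactly the modules $\Gamma(Y,j_*\cL)$, where $(O,\cL)$ is a clean pair. Only finitely many orbits occur in clean pairs, as $\lambda$ and $\mu$ vary.
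\end{theorem}

For $H=K$ or a subtorus of $T$, we write $\Ext_H$ for extensions in the twisted $H$-equivariant derived category; see \cite{BL,Ka}. The group $\Ext^1_H$ classifies equivariant extensions. The graded space $\Ext_H^*$ is a module over $H^*(BH)$, and it is finitely generated for holonomic complexes. There is a Leray--Hirsch isomorphism
\begin{equation}\label{LH}
\Ext^*_T\cong\Ext^*_K\otimes H^*(K/T).
\end{equation}
For subtori $T'\subset T''$ with one-dimensional quotient, there is a Gysin sequence
\begin{equation}\label{gysin}
\dots\to\Ext^{i+1}_{T'}\to\Ext^i_{T''}\xrightarrow{\ c\ }\Ext_{T''}^{i+2}\to\Ext_{T'}^{i+2}\to\dots,\qquad c\in H^2(BT'').
\end{equation}
In the next three lemmas $\lambda$ is good, $\cM$ is a holonomic equivariant $\cD_\lambda$-module, and $M=\Gamma(Y,\cM)$.

\begin{lemma}\label{average}
For a cocharacter $\gamma$ the following conditions are equivalent.

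\textup{(i)} $H^*(\n_\gamma,M)=0$.

\textup{(ii)} $\Ext^*_{\cD_\lambda}(\mathcal P,\cM)=0$ for all $N_\gamma$-equivariant holonomic modules $\mathcal P$.

\textup{(iii)} For every $N_\gamma$-orbit $i:C\hookrightarrow Y$, the de Rham cohomology of $i^!\cM$ vanishes.
\end{lemma}

\begin{proof}
Let $\operatorname{Av}_*$ be averaging over $N_\gamma$. It is right adjoint to the inclusion of the complexes with $N_\gamma$-equivariant cohomology. So (ii) says that $\operatorname{Av}_*\cM=0$, and by base change (iii) says that all $!$-fibers of this holonomic complex vanish. The derived global sections of $\operatorname{Av}_*\cM$ are given by the de Rham complex $C^\bullet(\n_\gamma,\C[N_\gamma]\otimes M)$. This complex is exact if and only if (i) holds. Indeed, $\C[N_\gamma]$ has an exhaustive filtration with trivial quotients, and the trivial module has a finite resolution $\Omega^\bullet(N_\gamma)$ by sums of copies of $\C[N_\gamma]$.
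\end{proof}

\begin{lemma}\label{finiteext}
\textup{(a)} If $M$ is acyclic, then $\Ext_T^*(\cM,\cM)$ is finite-dimensional.

\textup{(b)} The converse holds if $\cM$ is simple and has regular singularities.
\end{lemma}

\begin{proof}
(a) It suffices to show that the localization of the $\C[\operatorname{Lie}T]$-module $\Ext_T^*(\cM,\cM)$ at any $\xi\ne0$ is zero. Choose $\gamma\ne0$ with the same fixed locus in $Y$ as $\xi$. Decompose $Y$ into the attracting sets $a:C\hookrightarrow Y$ of the components $i:C^\gamma\hookrightarrow C$ of this locus. The retraction $p:C\to C^\gamma$ is the quotient by $N_\gamma$, and the twist on $C$ is pulled back along $p$. The module $\cM$ is an iterated extension of complexes $a_!\mathcal G$, so it is enough to treat $\Ext_T^*(a_!\mathcal G,\cM)$.

Both $\mathcal G$ and $p^*i^*\mathcal G$ map to $i_*i^*\mathcal G$, with cones that are extensions by zero from $C\setminus C^\gamma$. The contributions of these cones are modules over $H_T^*(C\setminus C^\gamma)$, and they vanish at $\xi$ by the localization theorem. So we may replace $\mathcal G$ by $p^*i^*\mathcal G$. The complex $a_!p^*i^*\mathcal G$ has $N_\gamma$-equivariant cohomology. Its non-equivariant extension groups to $\cM$ vanish by Lemma \ref{average}. The $T$-equivariant ones are bounded below, so they vanish by \eqref{gysin}.

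(b) We check condition (iii) of Lemma \ref{average} for $\gamma\neq0$. Every $N_\gamma$-orbit contains a $\gamma$-fixed point $y$. This point has an open neighborhood isomorphic to a linear representation $E=E_-\oplus E_0\oplus E_+$ of $\mathbb G_m$, on which the twist is trivial, and $E_+=N_\gamma y$. Let $\mathcal F$ be the Verdier dual of the de Rham complex of $\cM|_E$. It is a simple perverse sheaf or zero, and we must show that $H_c^*(E_+,\mathcal F)=0$.

The sheaf $\mathcal F$ is $\mathbb G_m$-equivariant up to a rank one local system on $\mathbb G_m$. If this local system is nontrivial, the vanishing is immediate. Otherwise $\mathcal F$ is equivariant, and by hypothesis some power $c^k$ of a generator $c\in H^2(B\mathbb G_m)$ acts on it by zero. Suppose that $H_c^*(E_+,\mathcal F)\ne0$, and let $q$ be its top degree.

Let $\mathbb G_m$ act on $\C^{s}$ with weight one, and consider the projective morphism
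\[
\pi:\{(e,v)\in E\times\C^{s}\mid(e_+,v)\ne0\}/\mathbb G_m\longrightarrow(E\times\C^{s})/\!/\mathbb G_m.
\]
A multiple of $c$ is a relatively ample class. The sheaf $\mathcal F\boxtimes\C[s-1]$ descends to a perverse sheaf $\mathcal G$ on the source. Locally $\mathcal G$ is the invariant part of a direct image under a quotient by a finite group. So it is the intermediate extension of its restriction to the locus $v\ne0$, and it is simple.

The fiber $\pi^{-1}(0)$ is the weighted projective space of $E_+\oplus\C^s$. Its closed part $v=0$ contributes cohomology only in degrees $\le b-s$, with $b$ independent of $s$. Its open part is an $E_+$-bundle over $\mathbb P^{s-1}$, on which $\mathcal G$ has nonzero compactly supported cohomology in degree $s-1+q$. So for large $s$ the stalk of $\pi_*\mathcal G$ at $0$ is nonzero in that degree. Hence ${}^pH^j(\pi_*\mathcal G)\ne0$ for some $j\ge s-1+q$.

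The relative hard Lefschetz theorem holds for arbitrary semisimple perverse sheaves \cite{Mo}. It says that $c^j:{}^pH^{-j}(\pi_*\mathcal G)\to{}^pH^j(\pi_*\mathcal G)$ is an isomorphism. For $s-1+q\ge k$ this contradicts $c^k=0$.
\end{proof}

\begin{lemma}\label{projective}
Let $\dim Y=d$, and let $M$ be acyclic. Then $\Ext_K^i(\cM,\cN)=0$ for all $i>0$ and all coherent equivariant $\cD_\lambda$-modules $\cN$. If $\cM$ is simple, then $\cM=j_!\cL$ for an irreducible local system $\cL$ on an orbit $O=Ky$ with $K_y^\circ$ unipotent.
\end{lemma}

\begin{proof}
By the Grauert--Riemenschneider theorem, $\C[T^*Y]$ is Cohen--Macaulay with trivial canonical module. It is finite over the symmetric algebra of $\g$. Passing to associated graded modules shows that $\operatorname{RHom}_U(A_\lambda,U)\cong A_\lambda[2d-r]$ as left $A_\lambda$-modules. Thus
\[
\Ext^i_{A_\lambda}(M,A_\lambda)\cong\Ext_U^{i+r-2d}(M,U),
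\]
which vanishes for $i>d$ by Lemma \ref{pd}. Since $\lambda$ is good, $A_\lambda$ has finite global dimension. Hence $\Ext^i_{\cD_\lambda}(\cM,\cN)=0$ for $i>d$.

By Lemma \ref{finiteext}(a), classes in $H^2(BT)$ act nilpotently on $\cM$, and the same then holds for all subtori. Apply \eqref{gysin} to the pair $\cM,\cN$. If $\Ext_{T'}^i=0$ for $i>t$, then $c$ is injective on $\Ext^i_{T''}$ for all $i\ge t$. As $c$ is nilpotent, these groups vanish. By induction, $\Ext_T^i(\cM,\cN)=0$ for $i>d-\dim T$. But $d-\dim T$ is the top degree of $H^*(K/T)$, so the first claim follows from \eqref{LH}.

Let $\cM$ be simple. Let $O$ be any nonempty smooth $K$-stable open subset of its support on which $\cM$ is a local system $\cL$, and let $i$ be the inclusion of the rest of the support. All groups $\Ext_K^p$, $p\ge0$, from $\cM$ to the cohomology modules of $i_*i^*\cM$ vanish. So the unit $\cM\to i_*i^*\cM$ is zero, that is, $i^*\cM=0$ and $\cM=j_!\cL$. The same applies to every nonempty $K$-stable open subset of $O$. Since $\cL$ has nonzero stalks, $O$ has no proper such subsets, and so it is an orbit $Ky$. Finally, $H^*(BK_y)$ is a direct summand of $\Ext_K^*(\cL,\cL)=\Ext_K^*(\cM,\cM)=\C$. Therefore $K_y^\circ$ is unipotent.
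\end{proof}

\begin{proof}[Proof of Theorem \ref{clean}]
Let $\Lambda_Y$ be the preimage of $\Lambda$ under the moment map $T^*Y\to\g$. This map is semismall, so $\dim\Lambda_Y\le d$ by \eqref{isotropic}.

Let $M=\Gamma(Y,\cM)$ be simple and cuspidal. The characteristic variety of $\cM$ lies in $\Lambda_Y$, so $\cM$ is holonomic. By Lemma \ref{projective}, $\cM$ is projective among coherent equivariant modules, and $\cM=j_!\cL$. Projectivity and Theorem \ref{duality}(b) give the first assertion. The closure of the conormal bundle of $O$ is a component of $\Lambda_Y$, which leaves finitely many possibilities for $O$.

The dual module $\mathbb D\cM=j_*\cL^*$ is simple, has regular singularities, and has a finite-dimensional algebra $\Ext_T^*$. Tensor it with a line bundle so that its twist becomes good. Lemmas \ref{finiteext}(b) and \ref{projective} then give $\mathbb D\cM=j_!\cL^*$. Hence $(O,\cL)$ is a clean pair.

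Conversely, let $(O,\cL)$ be a clean pair and $\cM=j_*\cL$. Then $\Ext_K^*(\cM,\cM)=\Ext_K^*(\cL,\cL)=\C$. By \eqref{LH} and Lemma \ref{finiteext}(b), $M$ is acyclic, and so it is projective by Lemma \ref{projective}. Suppose that a simple $\kk$-module $V$ occurs in $M$ at least $s$ times. Then $M^{\oplus s}$ is a quotient, hence a direct summand, of $A_\lambda\otimes_{U(\kk)}V$. The socle of this noetherian module has finite length, so $s$ is bounded. Thus $M$ is admissible, and therefore cuspidal.
\end{proof}

\section{The case of a reduced weight}

From now on $\g=\mathfrak{sl}(n)$, and $L$ has diagonal blocks of sizes $n_1,\dots,n_l$. The moment map of $T^*Y$ is birational onto the closure of a nilpotent orbit $\OO$, and this closure is normal \cite{KP}. Hence $U\to A_\lambda$ is surjective for every $\lambda$, and $\operatorname{gr}A_\lambda=\C[\overline\OO]$. The kernel $I_\lambda$ is a primitive ideal.

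For a character $\lambda$ of $\operatorname{Lie}P$, the coordinates of $\lambda+\rho$ in the $i$-th block have the form
\[
a_i,\ a_i-1,\ \dots,\ a_i-n_i+1,
\]
where the $a_i$ are defined up to a common shift. We call $\lambda$ \emph{reduced} if $a_i-a_j\in\mathbb Z$ implies $a_i=a_j$. Every character differs from a reduced one by an integral character. In this section $\lambda$ is reduced, and $\pr$ denotes the projection onto the generalized central character $\chi_\lambda$. We prove the following.

\begin{theorem}\label{reduced}
Let $\dim Y=d$. The map $(O,\cL)\mapsto\Gamma(Y,j_*\cL)$ is a bijection from the clean pairs with twist $\lambda$ to the simple cuspidal modules with annihilator $I_\lambda$. The block of each of these modules is equivalent to the category of finite-dimensional modules over $\C[[x_1,\dots,x_{l-1}]]$.
\end{theorem}

Let $\widehat S$ be the completion at $\lambda$ of the ring of polynomial functions on the space of characters of $\operatorname{Lie}P$. It is a power series ring in $l-1$ variables. For an ideal $\bb\subset\widehat S$ of finite codimension, let $\cD_\bb$ be the specialization to $\widehat S/\bb$ of the universal family of twisted differential operators. Put $A_\bb=\Gamma(Y,\cD_\bb)$. The \emph{class} of a $G$-module is the character by which the center of $G$ acts, if there is one.

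\begin{lemma}\label{translate}
Let $\cN$ be a $\cD_\bb$-module. There are functorial isomorphisms

\textup{(a)} $\pr(F\otimes\cN)\cong F^L\otimes\cN$, if $F$ has trivial class;

\textup{(b)} $\pr(F_\nu^*\otimes\cN(\nu))\cong\cN$, if $\mathcal O(\nu)$ is ample and $F_\nu=\Gamma(Y,\mathcal O(\nu))$.

\noindent In particular $\Gamma$ is exact on $\cD_\bb$-modules, and \textup{(a)} also holds for all $A_\bb$-modules.
\end{lemma}

\begin{proof}
Let $\tau$ be an $L$-dominant element of the root lattice, and let $\mathcal V_\tau$ be the irreducible homogeneous bundle with highest weight $\tau$. Then $\mathcal V_\tau\otimes\cN$ has generalized central character $\chi_{\lambda+\tau}$. Suppose that $\chi_{\lambda+\tau}=\chi_\lambda$. Then the coordinates of $\lambda+\rho+\tau$ are a permutation of those of $\lambda+\rho$. The coordinates in the $i$-th block decrease strictly, and they lie in $a_i-\mathbb Z_{\ge0}$ because $\lambda$ is reduced. So all coordinates of $\tau$ are $\le0$. Their sum is zero, so $\tau=0$.

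Now let $\mathcal V$ be the homogeneous bundle of a $P$-module $V$ with weights in the root lattice. Filter $V$ by the eigenvalues of a central element of $\operatorname{Lie}L$ that defines $P$. The quotients are semisimple, and $V^L$ lies in the quotient with eigenvalue zero. Hence $\pr(\mathcal V\otimes\cN)\cong V^L\otimes\cN$. Taking $V=F$ and $V=F_\nu^*\otimes\C_\nu$ gives (a) and (b).

Choosing $\lambda+\nu$ good in (b) shows that $\Gamma$ is exact. Applying (a) to $\cN=\cD_\bb$ gives an isomorphism of bimodules $\pr(F\otimes A_\bb)\cong F^L\otimes A_\bb$, and the last claim follows.
\end{proof}

\begin{lemma}\label{semisimple}
Let $\dim Y=d$. Every cuspidal module killed by $I_\lambda$ is semisimple, and the first assertion of Theorem \ref{reduced} holds.
\end{lemma}

\begin{proof}
Since $\Gamma$ is exact, every $A_\lambda$-module $N$ equals $\Gamma(Y,\cN)$ for $\cN=\cD_\lambda\otimes_{A_\lambda}N$. Moreover, $\Gamma$ is a bijection from the simple $\cD_\lambda$-modules with nonzero sections to the simple $A_\lambda$-modules.

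Choose $\nu$ ample with $\lambda+\nu$ good. We have $\Gamma(Y,\cN(\nu))=B\otimes_UN$, where $B=\Gamma(Y,\mathcal O(\nu)\otimes\cD_\lambda)$ is a Harish-Chandra bimodule. So this module is a quotient of some $F\otimes N$, and it is cuspidal if $N$ is. In that case $\cN$ is a direct sum of clean modules $j_*\cL$ by Theorem \ref{clean}, and $N$ is semisimple.

Conversely, let $(O,\cL)$ be a clean pair, and put $M'=\Gamma(Y,j_*\cL(\nu))$. By Lemma \ref{translate}(b), $\Gamma(Y,j_*\cL)=\pr(F_\nu^*\otimes M')$, so this module is cuspidal. It remains to see that it is nonzero. By \eqref{half}, $M'$ is faithful over $A_{\lambda+\nu}$, which is a domain of dimension $2d$. So $A_{\lambda+\nu}$ embeds in a product of copies of $M'$. If $\pr(F_\nu^*\otimes M')$ were zero, the functor $\pr(F_\nu^*\otimes-)$ would kill $A_{\lambda+\nu}$, and hence all its modules. But it sends $B$ to $A_\lambda$.
\end{proof}

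We now recall the results of Losev that we need \cite[Theorems 1.2.2 and 1.3.1]{Lo}. Let $e\in\OO$, let $\W=U(\g,e)$ be the finite $W$-algebra, and let $Q\subset G$ be the centralizer of an $\mathfrak{sl}(2)$-triple containing $e$. Let $\cH$ be the category of Harish-Chandra bimodules supported on $\overline\OO$, modulo those supported on $\overline\OO\setminus\OO$.

\begin{itemize}
\item There is an exact monoidal functor $X\mapsto X_\dagger$ from Harish-Chandra bimodules to $Q$-equivariant $\W$-bimodules. It is compatible with both actions of $Z$, and $U_\dagger=\W$.
\item It induces a fully faithful functor on $\cH$, whose image is closed under subquotients. For $X\in\cH$, the dimension of $X_\dagger$ is the multiplicity of $X$ along $\OO$.
\item Every $Q$-stable maximal ideal of finite codimension in $\W$ equals $I_\dagger$ for a primitive ideal $I$ with $V(I)=\overline\OO$.
\end{itemize}

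The Lie algebra of $Q$ lies in $\W$, and it acts on $X_\dagger$ by commutators. In our case $Q$ is generated by $Q^\circ$ and the center of $G$. Define the class of a bimodule by its adjoint action. Then $Q$-equivariance of maps and of subobjects is automatic for bimodules of one class.

If $I$ is primitive with $V(I)=\overline\OO$, then every larger ideal has a smaller variety, so $U/I$ is simple in $\cH$. Therefore $\W/I_\dagger=\End E_I$ for a simple $\W$-module $E_I$. In particular, $\m=(I_\lambda)_\dagger$ has codimension one. Put
\[
U_k=U/I_\lambda^k,\qquad R_k=(U_k)_\dagger=\W/\m^k,\qquad R=\varprojlim R_k.
\]
For a class $\kappa$, let $\cH_\kappa\subset\cH$ consist of the bimodules of class $\kappa$ that are killed on the right by a power of $I_\lambda$. Each of them is a quotient of some $F\otimes U_k$ with $F$ of class $\kappa$. Let $\cH^\circ$ consist of those of trivial class that have generalized central character $\chi_\lambda$ on the left.

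\begin{lemma}\label{ring}
\textup{(a)} $R\cong\C[[x_1,\dots,x_{l-1}]]$.

\textup{(b)} There is a homomorphism $R\to\widehat S$ that makes $\widehat S$ a free $R$-module of finite rank, such that $(A_\bb)_\dagger=\widehat S/\bb$ with $\W$ acting on both sides through this homomorphism.

\textup{(c)} The functor $\dagger$ is an equivalence from $\cH^\circ$ to the category of finite-dimensional $R$-modules.
\end{lemma}

\begin{proof}
(a) Let $\mathfrak t_e\subset\W$ be a Cartan subalgebra of $\operatorname{Lie}Q$. Each element of $R_k$ is the sum of a scalar and a nilpotent element. So the adjoint action of $\mathfrak t_e$ on $R_k$ is both semisimple and nilpotent, and all nonzero weight spaces of $\W$ map to zero in $R_k$. By \cite[Theorem 4.3]{BGK}, the zero weight space of $\W$, modulo its intersection with the left ideal generated by the positive weight spaces, is the $W$-algebra of $e$ in the centralizer of $\mathfrak t_e$. In type $A$ the element $e$ is regular in this centralizer, so that algebra is commutative. Hence $R$ is a completion of the largest commutative quotient $\W^{\mathrm{ab}}$.

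By \cite[Theorem 3.3]{Pr}, $U(\mathfrak{gl}(n),e)^{\mathrm{ab}}$ is a polynomial ring in as many variables as the size of the largest Jordan block of $e$, which is $l$. So $\W^{\mathrm{ab}}$ is smooth of dimension $l-1$.

(b) Both $\Gamma$ and $\dagger$ are exact, and $\dim(A_\lambda)_\dagger=1$. So $(A_\bb)_\dagger$ is free of rank one over $\widehat S/\bb$, generated by the image of $1\in\W$. The two actions of $\W$ commute with $\widehat S$ and agree on this generator. In the limit over $\bb$ we get a homomorphism $R\to\widehat S$ compatible with the maps from $Z$. The ring $\widehat S$ is finite over the completion of $Z$, hence over $R$. Both $R$ and $\widehat S$ are regular local rings of dimension $l-1$, so $\widehat S$ is free over $R$.

(c) Take $\bb=\m^k\widehat S$. By (b) and full faithfulness, $A_\bb$ is isomorphic in $\cH$ to a sum of copies of $U_k$. By Lemma \ref{translate}(a), every $X\in\cH^\circ$ is then a quotient of a sum of copies of some $U_k$. So the two actions of $\W$ on $X_\dagger$ coincide and factor through $R$. Every finite-dimensional $R$-module arises in this way, being a quotient of some $R_k^{\oplus s}$.
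\end{proof}

Assume from now on that $\dim Y=d$. Let $N$ be cuspidal, and let $X$ be a Harish-Chandra bimodule. Resolving $X$ by bimodules $F\otimes U$, we see that all $\Tor_i^U(X,N)$ are cuspidal. They are killed by the left annihilator of $X$. By \eqref{half} and Theorem \ref{duality}, they vanish if $X$ is supported on $\overline\OO\setminus\OO$. So $\cH$ acts on $\cC$ by the right exact functors $X\star N=X\otimes_UN$.

The category $\cH$ also acts on the category $\W\text{-mod}$ of finite-dimensional $\W$-modules, by $X\star N=X_\dagger\otimes_\W N$. We treat the two cases together, and write $\cA$ for either $\cC$ or $\W\text{-mod}$. In the second case $F\otimes N$ means $(F\otimes U)_\dagger\otimes_\W N$, and $IN$ means $I_\dagger N$. In both cases $F\otimes-$ is biadjoint to $F^*\otimes-$, and the objects killed by $I_\lambda$ are semisimple.

If $I_\lambda^kN=0$, then $N=U_k\star N$. So $R_k=\End_\cH(U_k)$ acts on $N$, naturally in $N$, and $\m^iN=I_\lambda^iN$ for all $i$. The next lemma completes the proof of Theorem \ref{reduced}.

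\begin{lemma}\label{block}
Let $M_0\in\cA$ be simple and killed by $I_\lambda$, and let $\cA^\circ$ be its block. Then $M_0$ is the only simple object of $\cA^\circ$. The objects of $\cA^\circ$ killed by $I_\lambda^k$ have a projective generator $P_k$, and $R_k\to\End P_k$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $0\to N_1\to N\to N_2\to0$ be a non-split extension of simple objects, one of which is $M_0$. Let $I_1,I_2$ be their primitive ideals, whose varieties have dimension $2d$. If one of these ideals killed $N$, both would equal $I_\lambda$, and $N$ would split. So neither kills $N$. Let $F_i\subset I_i$ be a finite-dimensional $G$-stable generating subspace. The action gives nonzero maps $F_1\otimes N_2\to N$ and $N\to F_2^*\otimes N_1$. As $N$ is non-split, each of $N_1,N_2$ is a subquotient of the other tensored with a module of trivial class. Both have central character $\chi_\lambda$, so both are isomorphic to $M_0$ by Lemma \ref{translate}(a).

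For $\cA=\W\text{-mod}$ we may now take $P_k=R_k$. Let $\cA=\cC$, and let $N\in\cA^\circ$ have simple top and be killed by $I_\lambda^k$. Then $N/\m N=M_0$ by Lemma \ref{semisimple}. So $\m^iN/\m^{i+1}N$ is a quotient of $(\m^i/\m^{i+1})\otimes M_0$, and the length of $N$ is at most $\dim R_k$. Such a module $P_k$ of maximal length is a projective generator, and $\dim\End P_k\le\dim R_k$.

It remains to find an object killed by $I_\lambda^k$ on which $R_k$ acts faithfully. Write $M_0=\Gamma(Y,j_*\cL)$, let $\sigma$ be the representation of $K_y/K_y^\circ$ that defines $\cL$, and put $\bb=\m^k\widehat S$. Since $K_y^\circ$ is unipotent, $\sigma\otimes\widehat S/\bb$ defines an equivariant local system $\cL_\bb$ on $O$ with twist $\cD_\bb$. By cleanness and the exactness of $\Gamma$, the module $N=\Gamma(Y,j_*\cL_\bb)$ lies in $\cA^\circ$ and is free over $\widehat S/\bb$. For large $k'$, the identity of $N$ factors as
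\[
N=U_{k'}\star N\to A_\bb\star N\to N.
\]
By Lemma \ref{ring}(b), $R$ therefore acts on $N$ through $R\to\widehat S/\bb$, whose kernel is $\m^kR$.
\end{proof}

\section{The structure of an arbitrary cuspidal block}

We first connect an arbitrary primitive ideal with a reduced weight. The next two lemmas do not involve $\kk$.

\begin{lemma}\label{link}
For every primitive ideal $I$ there are a parabolic subgroup $P$ with $V(I)=\overline\OO$, a reduced weight $\lambda$, and a simple Harish-Chandra bimodule $X_I$ with left annihilator $I$ and right annihilator $I_\lambda$.
\end{lemma}

\begin{proof}
We use Joseph's description of the primitive ideals of $U(\mathfrak{sl}(n))$; see \cite{Ja,Br}. The annihilator of $L(\xi)$ is determined by the Robinson--Schensted insertion tableaux of the coordinates of $\xi+\rho$, one for each coset of $\mathbb Z$. Its variety is the closure of the Richardson orbit of a Levi subalgebra whose block sizes are the column lengths. Reading the tableaux of $I$ column by column, we get $I=\Ann L(\xi)$, where $\xi$ is dominant integral for the Levi subgroup $L$ of a parabolic subgroup $P$ with $\overline\OO=V(I)$.

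Choose a reduced $\lambda$ with $\xi-\lambda$ integral, and let $F$ be simple with extreme weight $\xi-\lambda$. The twisted functions on the open cell of $Y$ form an $A_\lambda$-module $\nabla$, namely the dual generalized Verma module of highest weight $\lambda$. The module $L(\xi)$ is a subquotient of $F\otimes\nabla$. So $I$ contains the left annihilator of $F\otimes A_\lambda$. This bimodule has finite length and $I$ is prime, so $I$ contains the left annihilator $I'$ of one of its composition factors $X_I$. Since $V(I')\subset\overline\OO=V(I)$, we have $I'=I$. Then $X_I$ has support $\overline\OO$, and its right annihilator is $I_\lambda$.
\end{proof}

\begin{lemma}\label{invertible}
Let $X$ be a simple Harish-Chandra bimodule with right annihilator $I_\lambda$ and left annihilator $I$. Then $X_\dagger=E_I$, and there is a bimodule $X'$ with $X\otimes_UX'\cong U/I$ and $X'\otimes_UX\cong U/I_\lambda$ in $\cH$.
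\end{lemma}

\begin{proof}
The bimodule $X_\dagger$ is simple over $(\End E_I,\C)$, so it is $E_I$. Write $X$ as a quotient of $F\otimes U_1$, with $F$ of the same class as $X$. Then $\pr(F^*\otimes X)$ is a nonzero object of $\cH^\circ$, and
\[
\pr(F^*\otimes U/I)_\dagger\cong\pr(F^*\otimes X)_\dagger\otimes E_I^*.
\]
By Lemma \ref{ring}(c), a simple quotient $X'$ of $\pr(F^*\otimes U/I)$ in $\cH$ has $X'_\dagger=E_I^*$, with left action through $\W/\m$. The two tensor products have trivial class, and $\dagger$ sends them to $\End E_I$ and $\C$. Now use full faithfulness.
\end{proof}

Let again $\dim Y=d$, and let $\cA$, $M_0$, $\cA^\circ$, $P_k$ be as in Lemma \ref{block}. Fix isomorphisms $P_{k+1}/\m^kP_{k+1}\cong P_k$. For a class $\kappa$ we obtain a right exact functor
\[
\Psi:\cH_\kappa\to\cA,\qquad\Psi(X)=X\star P_k\quad(k\gg0).
\]

\begin{lemma}\label{equivalence}
The functor $\Psi$ is an equivalence of $\cH_\kappa$ with a sum of blocks of $\cA$.
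\end{lemma}

\begin{proof}
The same formula defines a right exact functor $\cH^\circ\to\cA^\circ$. It sends $U_k$ to $P_k$ and identifies their endomorphism rings. By Lemmas \ref{ring}(c) and \ref{block}, it is an equivalence.

In what follows $F$ has class $\kappa$. For $X\in\cH_\kappa$ put $\theta_FX=\pr(F^*\otimes X)\in\cH^\circ$. For $N\in\cA$ let $\theta_FN$ be the component of $F^*\otimes N$ in $\cA^\circ$. In both cases $\theta_F$ is exact and biadjoint to $F\otimes-$, and $\Psi$ commutes with these functors and their adjunctions. Hence
\[
\Hom(F\otimes U_k,X)=\Hom(U_k,\theta_FX)\cong\Hom(P_k,\theta_F\Psi X)=\Hom(\Psi(F\otimes U_k),\Psi X).
\]
Every object of $\cH_\kappa$ has a presentation by objects $F\otimes U_k$. So $\Psi$ is fully faithful.

Let $\cA'$ be the Serre subcategory of $\cA$ generated by the simple objects $N$ with $\theta_FN\ne0$ for some $F$. If $X\in\cH_\kappa$ is simple, then $\Psi X=X\star M_0$ is simple by Lemma \ref{invertible}, and $\theta_F\Psi X=\Psi\theta_FX\ne0$ for some $F$. By right exactness, $\Psi$ takes values in $\cA'$.

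Now let $N\in\cA$. Choose $F$ so that $\theta_F$ is nonzero on every composition factor of $N$ that lies in $\cA'$. Consider the counit and the unit
\[
F\otimes\theta_FN\xrightarrow{\ \varepsilon\ }N\xrightarrow{\ \eta\ }F\otimes\theta_FN.
\]
The outer terms are in the image of $\Psi$, hence in $\cA'$. The functor $\theta_F$ kills $\operatorname{coker}\varepsilon$ and $\ker\eta$, so these have no composition factors in $\cA'$. Therefore $N=\operatorname{im}\varepsilon\oplus\ker\eta$, and $\cA'$ is a sum of blocks.

If $N\in\cA'$, then $\varepsilon$ is surjective and its kernel lies in $\cA'$. Repeating the argument for the kernel, we present $N$ by objects in the image of $\Psi$. Since $\Psi$ is full and right exact, $N$ is in the image too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$, $\lambda$ and $X_I$ from Lemma \ref{link}. If $I$ is the annihilator of a cuspidal module, then $2\dim Y=\dim V(I)=2d$ by Theorem \ref{duality} and \eqref{half}. Assume that $\dim Y=d$. By Lemma \ref{invertible}, $X_I\otimes_U-$ is an equivalence from the cuspidal modules killed by $I_\lambda$ to those killed by $I$. A nonzero cuspidal module killed by $I$ has annihilator exactly $I$, by \eqref{half}. Part (a) now follows from Theorems \ref{reduced} and \ref{clean}.

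Let $M=X_I\otimes_UM_0$ be one of these simple modules, and let $\kappa$ be the class of $X_I$. By Theorem \ref{duality}(b), the block of $M$ among all admissible modules of finite length is its block in $\cC$. Lemma \ref{equivalence} for $\cA=\cC$ identifies this block with the block of $X_I$ in $\cH_\kappa$. The same lemma for $\cA=\W\text{-mod}$ identifies the latter with the block of $(X_I)_\dagger=E_I$. This proves (b).
\end{proof}

\section{Examples of cuspidal modules}

\begin{example}\label{cartan}
Let $\kk$ be a Cartan subalgebra of $\mathfrak{sl}(n)$. The only partial flag varieties of dimension $n-1$ are $\mathbb P^{n-1}$ and its dual, and only the open orbit can occur in a clean pair. The module $\Gamma(Y,j_*\cL)$ is a homogeneous component of
\[
t_1^{b_1}\cdots t_n^{b_n}\,\C[t_1^{\pm1},\dots,t_n^{\pm1}],
\]
and $\cL$ is clean exactly when no $b_i$ is an integer. So we recover the modules of \cite{M} and \cite{GS}.
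\end{example}

Since the blocks do not depend on $\kk$, the classification of indecomposable modules in \cite{GS} carries over to other subalgebras.

\begin{corollary}\label{tame}
Let $\kk\subset\mathfrak{sl}(n)$ be any algebraic reductive subalgebra of dimension $n-1$. Every block of cuspidal $(\g,\kk)$-modules is equivalent to a block of cuspidal weight modules with the same central character. In particular it is tame, and its indecomposable objects are given by Jordan blocks or by the strings and bands of \cite{GS}.
\end{corollary}

\begin{proof}
The annihilator $I$ of a simple module in the block belongs to the minimal orbit. By Example \ref{cartan}, clean pairs for the Cartan subalgebra exist for every twist. So $I$ is also the annihilator of a simple cuspidal weight module. Apply Theorem \ref{main}(b) to both modules.
\end{proof}

By contrast, the blocks in Theorem \ref{reduced} are wild as soon as $l\ge3$.

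The last two examples use a standard consequence of the existence of $b$-functions. If $\cM$ is holonomic on the complement of a divisor $f=0$, then $\cM f^s$ extends cleanly across this divisor for all $s$ outside finitely many cosets of $\mathbb Z$.

\begin{example}
Suppose that $K$ has an open orbit $O=Ky$ on $Y$ with finite stabilizer. Then $O$ is affine, and its complement is the zero set of a semi-invariant section $f$ of a line bundle. Multiplication by $f^s$ moves $(\lambda,\mu)$ along a line. So every irreducible representation $\sigma$ of $K_y$ gives a family of simple cuspidal modules. Their restriction to $\kk$ is $\C_\mu\otimes\operatorname{Ind}_{K_y}^K\sigma$. This applies to $\mathfrak{so}(n)\subset\mathfrak{sl}(n)$ and the full flag variety, where one gets principal series. It also applies to the following pairs:
\[
\mathfrak{sl}(2)\subset\mathfrak{sl}(S^3\C^2),\qquad
\mathfrak{sl}(3)\subset\mathfrak{sl}(S^2\C^3),\qquad
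\mathfrak{sl}(5)\subset\mathfrak{sl}(\Lambda^2\C^5),
\]
with $Y=\mathbb P^3$, $\operatorname{Gr}(2,6)$ and $\operatorname{Gr}(4,10)$ respectively.
\end{example}

\begin{example}\label{lusztig}
Let $\kk$ be semisimple, $\g=\mathfrak{sl}(\kk\oplus\C)$ and $Y=\mathbb P(\kk\oplus\C)$. Let $\cL$ be a cuspidal local system, in the sense of Lusztig, on a nilpotent orbit $O$ in the affine chart $\kk\subset Y$. The stabilizer has unipotent identity component, and $\cL$ is clean in $\kk$ \cite{Lu1,Lu2}. For $\lambda$ outside finitely many cosets of $\mathbb Z$, it is also clean at infinity. It then defines a simple cuspidal $(\g,\kk)$-module whose localization is supported on a proper subvariety of $Y$. In particular the pair $(\mathfrak{sl}(249),E_8)$ has cuspidal modules, and Corollary \ref{tame} describes all their blocks.
\end{example}

\end{document}
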